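\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\fgeod}{\Phi_\mathrm{geod}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{T}^1}
\DeclareMathOperator{\rim}{rim}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Genus one Birkhoff sections by counting corners]{Genus one Birkhoff sections for geodesic flows on orbifolds, by counting corners}
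\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dehornoy: if a closed orientable hyperbolic 2-orbifold is a sphere, or has genus~$g$ and at most $2g+6$ conic points, then its geodesic flow has a Birkhoff section of genus one.
The section is obtained from a cohomology class that counts corners of polygons.
One necklace of circles handles all these orbifolds, except spheres with three conic points, for which a billiard trajectory is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main statement}

A \term{Birkhoff section} for a flow on a closed 3-manifold is an immersed compact oriented surface such that
\begin{enumerate}[(i)]
\item its interior is embedded and positively transverse to the flow,
\item each of its boundary circles covers a periodic orbit,
\item for some $T>0$, it meets every orbit segment of length~$T$.
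\end{enumerate}
Throughout, $\OO=\Hy/\Gamma$ is an \term{orientable hyperbolic 2-orbifold}, meaning that $\Gamma$ is a cocompact Fuchsian group.
We write $g$ for its genus and $n$ for its number of conic points.
Following~\cite{Orbifolds}, we say that $\OO$ is \term{of small type} when $g=0$ or $n\le 2g+6$.
The geodesic flow~$\fgeod$ acts on the unitary tangent bundle $\U\OO=\U\Hy/\Gamma$, which is a closed 3-manifold.
This note contains a new proof of

\begin{introtheorem}[Dehornoy~\cite{Orbifolds}]\label{T:Main}
For every orientable hyperbolic 2-orbifold~$\OO$ of small type, the geodesic flow on~$\U\OO$ has a Birkhoff section of genus one.
\end{introtheorem}

In~\cite{Orbifolds} the section is glued from vertical rectangles, butterfly surfaces and connecting annuli.
There are six cases, depending on the number and the orders of the conic points.
They call for adapted metrics, for cell counts that give the genus, and for dual graphs that show that all orbits are met.

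We only describe the cohomology class of the section, which simplifies matters in two ways.
First, the polygons that carry the class may collapse to segments or points with no effect on the argument.
So the three kinds of pieces become one, nothing has to be glued or smoothed, and the given metric can be kept.
Second, a butterfly depends on a preferred corner, whereas we can sum over all corners.
Then every polygon cut by a geodesic contributes positively, and no dual graph is needed.
The computation of the genus comes down to $2+2=4$.

\subsection{Motivation and earlier work}

Fried asked whether all transitive Anosov flows in dimension~3 have genus one Birkhoff sections~\cite{FriedAnosov}.
When the invariant foliations are orientable, a theorem of Minakawa~\cite{DS} shows that a flow with such a section is almost equivalent to the suspension of~$(\begin{smallmatrix}2&1\\1&1\end{smallmatrix})$: the two flows become orbitally equivalent once finitely many periodic orbits are removed.

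Before~\cite{Orbifolds}, Theorem~\ref{T:Main} was known for surfaces~\cite{Birkhoff,FriedAnosov} and for spheres~\cite{GenusOne,HM}.
Tsang has since answered Fried's question for flows with orientable foliations on graph manifolds~\cite{TsangGraph}, which covers the orbifolds that are not of small type as well.
His proof reduces to totally periodic flows, and these are treated by horizontal Goodman surgery in~\cite{TsangSurgery,TsangExamples}.
We use none of these existence results.

Several of our ingredients are borrowed.
Lemma~\ref{L:Criterion} combines the Schwartzman--Fried criterion for cross sections~\cite{Schwartzman,FriedCross} with Fried's blow-up and index count~\cite{FriedAnosov}; see~\cite{CD,Hryniewicz} for similar uses.
We include its proof for completeness.
The chains of Section~\ref{S:Polygons} are homological versions of the butterfly wings of~\cite{GenusOne,HM,Orbifolds}.
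For $g\ge1$, our curves are those that~\cite{Orbifolds} uses when $n\ge 2g+2$, and a relation with a double cover of the sphere is noted there.
Such alternating systems of curves are also familiar from dimer models~\cite{GK}.
For spheres with three conic points, our boundary orbits are those of~\cite{GenusOne}.
What is new here is the count of corners (Proposition~\ref{P:Count}), and the fact that a single system of curves serves for all other orbifolds of small type.

\subsection{Organisation of the paper}
Section~\ref{S:Prelim} recalls how a cohomology class gives a Birkhoff section.
Section~\ref{S:Polygons} produces such classes from polygons.
Section~\ref{S:Proof} exhibits the polygons: quadrilaterals if $(g,n)\ne(0,3)$, and triangles if $(g,n)=(0,3)$.

\section{Preliminaries: from cohomology classes to Birkhoff sections}\label{S:Prelim}

Write $M=\U\OO$, and let $X$ be the vector field generating~$\fgeod$.
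This flow is Anosov and topologically mixing, so the following classical result applies.

\begin{theorem}[Sigmund~\cite{Sigmund}]\label{T:Sigmund}
Every invariant probability measure of a topologically mixing Anosov flow on a closed manifold is a weak limit of invariant probability measures carried by single periodic orbits.
\end{theorem}

Given an oriented geodesic~$\ell$ of~$\Hy$, consider the equidistant curve at a small distance~$\varepsilon$ on its right.
Its unit tangent vectors form a curve~$\ell^+$ in~$\U\Hy$, the \term{push-off} of~$\ell$.
If $\ell$ projects to a periodic orbit~$\delta$, of least period~$|\delta|$, then $\ell^+$ projects to a closed curve~$\delta^+$ parallel to~$\delta$.

Let $\gamma$ be a periodic orbit.
Identify $\U\Hy$ with $\mathrm{PSL}_2(\RR)$ so that the diagonal subgroup is a lift of~$\gamma$ and acts on the right as the flow.
The product
$\left(\begin{smallmatrix}e^{t/2}&0\\0&e^{-t/2}\end{smallmatrix}\right)
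\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$
defines coordinates $(t,x,y)$ near~$\gamma$, with $t\in\RR/|\gamma|\ZZ$.
Setting $x+iy=re^{i\varphi}$, we have
\[
X=\partial_t-x\,\partial_x+y\,\partial_y=\partial_t-r\cos2\varphi\;\partial_r+\sin2\varphi\;\partial_\varphi .
\]
The weak stable leaves are locally the level sets of~$ye^{-t}$, and $x,y$ are constant along~$\gamma^+$.

\begin{lemma}\label{L:Criterion}
Let $L$ be a non-empty finite union of periodic orbits and let $u\in H^1(M\setminus L;\ZZ)$. Assume that
\begin{enumerate}[(1)]
\item there is $\kappa>0$ such that $u(\delta^+)\ge\kappa|\delta|$ for every periodic orbit~$\delta$;
\item for every orbit $\gamma\subset L$, the value of~$u$ on a meridian of~$\gamma$ is a non-zero multiple of~$u(\gamma^+)$.
\end{enumerate}
Then $\fgeod$ has a genus one Birkhoff section with boundary~$L$.
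\end{lemma}

\begin{proof}
Dividing $u$ by a positive integer, we may assume that it is primitive.
Compactify $M\setminus L$ to a manifold~$N$ by adding the torus $\{r=0\}$ for each $\gamma\subset L$.
The field~$X$ extends smoothly and is tangent to~$\partial N$.

\smallskip\noindent\emph{The section.}
For $\gamma\subset L$, let $k=u(\gamma^+)>0$ and let $m\ne0$ be the value of~$u$ on the $\varphi$-circle.
Choose a smooth function~$G$ with $G(\varphi+2\pi)=G(\varphi)+m$, with $G'$ nowhere zero, and with $k/|\gamma|+G'(\varphi)\sin2\varphi>0$.
It suffices to take $|G'|$ small wherever $m\sin 2\varphi\le0$.
Represent~$u$ by a smooth map $\theta_0:N\to\RR/\ZZ$ equal to $kt/|\gamma|+G(\varphi)$ on a collar of each boundary torus.
Then $f=X\theta_0$ is positive on these collars.

We claim that $\int f\,d\mu>0$ for every invariant probability~$\mu$ on~$N$.
Since $f>0$ on the invariant set~$\partial N$, we may assume $\mu(\partial N)=0$.
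Then $\mu$ is a measure on~$M$ with $\mu(L)=0$.
By Theorem~\ref{T:Sigmund} it is a limit of measures on periodic orbits $\delta_j\not\subset L$.
As $f$ is bounded and continuous on~$M\setminus L$, we get $\int f\,d\mu=\lim u(\delta_j)/|\delta_j|\ge\kappa$.

It follows that $\bar f=\frac1T\int_0^Tf\circ\fgeod^s\,ds$ is positive on~$N$ for some large~$T$, since otherwise a limit of long orbit segments would contradict the claim.
The function $H=\frac1T\int_0^T(T-s)\,f\circ\fgeod^s\,ds$ satisfies $XH=\bar f-f$.
Let $\psi:N\to[0,1]$ be equal to~$0$ near~$\partial N$, equal to~$1$ outside the collars, and a slowly varying function of~$\log r$ on them.
Since $|X\log r|\le1$, we can make $X\psi$ so small that $\theta=\theta_0+\psi H$ satisfies
\[
X\theta=(1-\psi)f+\psi\bar f+H\,X\psi>0 .
\]
Thus $\theta$ is a fibration.
Its fiber $S=\theta^{-1}(0)$ is transverse to~$X$, meets all orbits in bounded time, and is connected because $u$ is primitive.

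Since $k$ divides~$m$, the part of~$S$ near the torus of~$\gamma$ consists of $k$ annuli of the form $t=t(\varphi)$, each going once around in~$\varphi$.
As $t'(\varphi)\neq0$, the projection $S\to M$ is an immersion up to the boundary.
So $S$ is a Birkhoff section.

\smallskip\noindent\emph{The genus.}
The weak stable foliation induces a non-singular foliation on the interior of~$S$.
On each of the above annuli its leaves are the level sets of $re^{-t(\varphi)}\sin\varphi$.
It is therefore tangent to each boundary circle, with exactly two half-saddles, at $\varphi=0$ and $\varphi=\pi$.
Each has index~$-\frac12$.
By the Poincar\'e--Hopf formula, $-\chi(S)$ is the number of boundary circles, that is, $S$ has genus one.
\end{proof}

\section{Polygons and their corners}\label{S:Polygons}

\subsection{One polygon}

\begin{definition}
A \term{$d$-gon}~$P$ is a list of $d$ points of~$\Hy$, not necessarily distinct, called its \term{corners}, together with a \term{hand}, left or right.
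We also write~$P$ for the convex hull of the corners.
If $P$ is left-handed (resp.\ right-handed), its \term{rim} is the set $\rim(P)$ of unit vectors based in~$P$ whose geodesic has~$P$ in its closed left (resp.\ right) half-plane.
\end{definition}

The rim is an oriented loop in~$\U\Hy$.
It follows the flow along the sides of~$P$, and turns to the left (resp.\ right) in the fibers of the vertices.
If $P$ is a segment, the rim runs along it in both directions.
If $P$ is a point, the rim is a fiber.
Giving each corner~$c$ the hand of~$P$, we set
\[
Z(P)=\sum_{c\text{ corner of }P}\bigl(\rim(P)-\rim(c)\bigr).
\]

\begin{definition}
Let $\ell$ be an oriented geodesic.
By convention, \emph{the points of~$\ell$ lie on its left}.
We say that $\ell$ \term{cuts}~$P$ if $P$ has corners on both sides of~$\ell$.
In that case the \term{weight} $w(\ell,P)$ is the number of corners on the left of~$\ell$ if $P$ is left-handed, and on the right of~$\ell$ if $P$ is right-handed.
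Otherwise $w(\ell,P)=0$.
\end{definition}

\begin{lemma}\label{L:Weight}
The cycle $Z(P)$ bounds a 2-chain~$W(P)$ in~$\U\Hy$.
For a suitable orientation of~$\U\Hy$, independent of~$P$, every oriented geodesic~$\ell$ satisfies $\ell^+\cdot W(P)=w(\ell,P)$ when $\varepsilon$ is small enough.
\end{lemma}

\begin{proof}
In the Klein model an oriented geodesic is a chord $\{z:\langle z,e^{i\alpha}\rangle=s\}$, with $e^{i\alpha}$ pointing to its left.
Hence $\U\Hy\simeq A\times\RR$, where $A$ is the open annulus of all pairs~$(\alpha,s)$ and the orbits are the lines $\{*\}\times\RR$.

Suppose that $P$ is left-handed.
Then $\rim(P)$ projects in~$A$ to the graph $s=\min_{z\in P}\langle z,e^{i\alpha}\rangle$ and $\rim(c)$ to the graph $s=\langle c,e^{i\alpha}\rangle$, both run with $\alpha$ increasing.
Their difference is the counterclockwise boundary of the region between the two graphs.
Up to its boundary, this region consists of the geodesics that cut~$P$ and have $c$ on their left.
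If $P$ is right-handed, the minimum becomes a maximum and $\alpha$ decreases.
We again get a counterclockwise boundary, that of the set of geodesics that cut~$P$ and have $c$ on their right.

So $Z(P)$ bounds a chain~$W(P)$.
If $\ell$ contains no corner, the intersection number of its orbit with~$W(P)$ is the degree at~$\ell$ of the projection $W(P)\to A$.
This is the number of the above $d$ regions that contain~$\ell$, namely $w(\ell,P)$.

Now let $\ell$ be arbitrary.
Only a bounded arc of~$\ell^+$ comes near~$W(P)$.
The geodesics directed by the vectors of this arc are disjoint from~$\ell$, lie on its right, and tend to~$\ell$ as $\varepsilon\to0$.
For small~$\varepsilon$ they therefore contain no corner, and split the corners as $\ell$ does.
Deforming the arc onto one of these orbits, through the others, does not cross~$Z(P)$. We are back to the previous case.
\end{proof}

\subsection{Families of polygons}

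Let $\mathcal P$ be a non-empty finite family of $d$-gons, and let $\Gamma\mathcal P$ be the family of their translates, indexed by $\Gamma\times\mathcal P$.
For a periodic orbit~$\delta$ with lift~$\ell$, let $w(\delta)$ be the \term{weight per period}: the sum of the $w(\ell,P)$, where $P$ ranges over $\Gamma\mathcal P$ modulo the translations of~$\Gamma$ along~$\ell$.

\begin{proposition}\label{P:Count}
Assume the following.
\begin{enumerate}
\item[\rm(B)] In~$M$, the rims of the polygons of~$\mathcal P$ add up to a sum of periodic orbits, whose union we call~$L$.
In~$\OO$, the left-handed polygons have the same corners as the right-handed ones, counted with multiplicity.
\item[\rm(G)] For every orbit $\gamma\subset L$, the weight $w(\gamma)$ divides~$d$.
\item[\rm(I)] The union of the polygons of~$\Gamma\mathcal P$ is connected.
\end{enumerate}
Then $\fgeod$ has a genus one Birkhoff section with boundary~$L$.
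\end{proposition}

\begin{proof}
Let $W$ be the projection to~$M$ of $\sum_{P\in\mathcal P}W(P)$.
By~(B) the fibers $\rim(c)$ cancel in~$\partial W$, which is thus $d$ times the sum of the rims.
Rims follow the flow, so every orbit of~$L$ occurs in~$\partial W$ a positive multiple of~$d$ times.
Also $L$ is not empty, since by~(I) some polygon is not a point.

Intersection with~$W$ defines a class $u\in H^1(M\setminus L;\ZZ)$, whose value on each meridian is a non-zero multiple of~$d$.
Lemma~\ref{L:Weight} gives $u(\delta^+)=w(\delta)$ for every periodic orbit~$\delta$.
Hence (G) implies condition~(2) of Lemma~\ref{L:Criterion}.

By~(I) and cocompactness, some finite connected union of polygons of~$\Gamma\mathcal P$ has points on both sides of every geodesic that meets a fixed compact fundamental domain.
Such a geodesic must cut one of these polygons.
Translating by~$\Gamma$, we see that every point of every geodesic is at uniformly bounded distance from a polygon that this geodesic cuts.
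Cut polygons have bounded diameter and weight at least~$1$, so $w(\delta)\ge\kappa|\delta|$ for some $\kappa>0$.
This is condition~(1).
\end{proof}

\section{Necklaces and billiard trajectories}\label{S:Proof}

\subsection{Proof of Theorem~\ref{T:Main} when $(g,n)\ne(0,3)$}\label{S:Necklace}

\subsubsection{Choice of the boundary orbits}
Set $q=2\lfloor n/2\rfloor$ if $g=0$, and $q=2g+2$ if $g\ge1$.
A hyperbolic sphere has at least three conic points, so $q$ is even and at least~$4$.
On a sphere, draw a necklace of discs $D_1,\dots,D_q$, each overlapping only its two neighbours (Figure~\ref{F:Necklace}).
Orient $\partial D_i$ counterclockwise for $i$ odd and clockwise for $i$ even.
These circles cut the sphere into $q$ bigons, two polar $q$-gons, and $q$ quadrilaterals $K_i=D_i\setminus(D_{i-1}\cup D_{i+1})$.
We shade the quadrilaterals, and we call $\partial D_i$ and $K_i$ \term{odd} or \term{even} according to~$i$.

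\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\fill[gray!25, even odd rule]
 (0:1.2) circle (.75) (60:1.2) circle (.75) (120:1.2) circle (.75)
 (180:1.2) circle (.75) (240:1.2) circle (.75) (300:1.2) circle (.75);
\foreach \k in {1,...,6}{
 \draw ({60*\k}:1.2) circle (.75);
 \fill ({60*\k+30}:1.04) circle (1.3pt);
 \node at ({60*\k}:1.3) {$K_{\k}$};}
\foreach \k in {60,180,300}{\draw[->,thick,rotate=\k] (1.95,-.01)--(1.95,.06);}
\foreach \k in {0,120,240}{\draw[->,thick,rotate=\k] (1.95,.01)--(1.95,-.06);}
\end{tikzpicture}
\caption{The necklace for $q=6$. The dots are conic points if $g=0$, and branch points if $g\ge1$.}
\label{F:Necklace}
\end{figure}

If $g=0$, identify the sphere with~$\OO$ so that each bigon contains one conic point.
When $n$ is odd, the last conic point goes in a polar face.

If $g\ge1$, lift the picture to the double cover branched over one point in each bigon.
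This cover has genus~$g$.
Each circle surrounds two branch points, so it lifts to two circles.
The unshaded faces are now $2g+2$ quadrilaterals and four $q$-gons.
Since $n\le2g+6$, we can identify the cover with~$\OO$ so that the conic points lie in distinct unshaded faces.

We take these identifications to preserve orientations.
In both cases we obtain a system of oriented curves on~$\OO$ with the following properties.
\begin{enumerate}[(a)]
\item Each curve is simple, carries four crossings, and meets only curves of the other parity.
\item The shaded faces are quadrilaterals without conic points.
The odd ones lie on the left of their sides and the even ones on the right.
At each crossing exactly two quadrants are shaded; they are opposite and of different parities.
\item The lifts to~$\Hy$ of all faces are compact discs with at least four sides.
\end{enumerate}
Call \term{strands} the complete lifts of the curves to~$\Hy$.
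They can be straightened in the usual way.

\begin{lemma}\label{L:Strands}
Every strand~$\lambda$ is a line that follows an oriented geodesic~$\lambda^*$ at bounded distance.
Two strands cross at most once, and if they do, their geodesics cross with the same sign.
If a strand~$\nu$ lies on one side of~$\lambda$, then $\nu^*$ lies in the closed half-plane on the same side of~$\lambda^*$.
\end{lemma}

\begin{proof}
Suppose that two strands cross twice.
Since strands of equal parity are disjoint, an innermost bigon is then a face, contradicting~(c).
In particular no strand is closed, as a strand crossing it would do so twice.
So $\lambda$ is a line on which a hyperbolic element of~$\Gamma$ acts cocompactly, and we let $\lambda^*$ be its axis.
The last assertion follows by looking at the endpoints on~$\partial\Hy$.

Now let $\nu$ cross~$\lambda$.
If they shared an endpoint, their hyperbolic elements would have a common power because $\Gamma$ is discrete, and there would be infinitely many crossings.
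So $\nu$ starts strictly on one side of~$\lambda^*$ and ends strictly on the other.
\end{proof}

\subsubsection{Choice of the polygons}
For a crossing $c$ of two strands $\lambda,\nu$, set $c^*=\lambda^*\cap\nu^*$.
For a lifted shaded face~$K$, let $K^*$ be the $4$-gon formed by the points~$c^*$, where $c$ ranges over the corners of~$K$.
It is left-handed if $K$ is odd and right-handed if $K$ is even.
Take one lift of each shaded face of~$\OO$, and let $\mathcal P$ be the resulting family of $4$-gons.

Suppose that $K$ is odd, with successive sides on the strands $\lambda_1,\dots,\lambda_4$.
Then $\lambda_{j+1}$ crosses $\lambda_j$ from right to left, and $\lambda_{j+2}$ lies on the left of~$\lambda_j$.
By Lemma~\ref{L:Strands} the same holds for the geodesics, except that $\lambda^*_{j+2}$ may be $\lambda_j^*$ reversed.
So $K^*$ is the convex quadrilateral on the left of these four geodesics, possibly collapsed to a segment or a point.
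In all cases its rim follows $\lambda_1^*,\dots,\lambda_4^*$ in turn, and rotates from each one to the next through an angle less than~$\pi$.
Even faces behave symmetrically.

By~(b), a crossing~$c$ of $\lambda$ and $\nu$ is a corner of one odd and one even face.
At~$c^*$, one of the two rims rotates from $\lambda^*$ to~$\nu^*$ and the other from $\nu^*$ to~$\lambda^*$, so these arcs cancel.
Moreover every edge borders exactly one shaded face.
The rims therefore add up to the closed orbits obtained by straightening the curves, and (B) holds.

\subsubsection{Computation of the genus}
Let $\ell$ be a lift of an orbit $\gamma\subset L$.
Consider the strands whose geodesic is~$\ell$, up to orientation.
There are finitely many, since they all meet a fixed ball.
They are pairwise disjoint and have the same endpoints.
Name their sides according to the orientation of~$\ell$, and let $\lambda$ be the rightmost one.

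Every crossing~$c$ lies on a strand~$\nu$ of the same parity as~$\lambda$, and $\nu$ is equal to~$\lambda$ or disjoint from it.
If $\nu$ is strictly on the right of~$\lambda$, then $\nu^*$ is strictly on the right of~$\ell$, by Lemma~\ref{L:Strands} and the choice of~$\lambda$.
Otherwise $\nu^*$ lies in the closed left half-plane of~$\ell$.
Thus $c^*$ is on the right of~$\ell$ exactly when $c$ is strictly on the right of~$\lambda$.

Consequently $\ell$ cuts~$K^*$ exactly when $K$ borders~$\lambda$ on the right.
In that case $K^*$ has two corners on each side of~$\ell$, so its weight is~$2$, whatever its hand.
One period of~$\lambda$ has four edges by~(a), and their shaded faces lie alternately on the left and on the right by~(b).
The total weight over this period is therefore $2+2=4$.
Since a period of~$\lambda$ is a whole number of periods of~$\gamma$, the weight $w(\gamma)$ divides~$4$.
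This is~(G).

\subsubsection{Intersection with the orbits of the geodesic flow}
The union of the strands is connected by~(c), and every edge borders a shaded face.
So any two lifted shaded faces are joined by a chain of shaded faces in which consecutive ones share a corner.
The same then holds for the polygons~$K^*$.
This gives~(I), and Proposition~\ref{P:Count} applies with $d=4$. \qed

\subsection{Proof of Theorem~\ref{T:Main} when $(g,n)=(0,3)$}\label{S:Triangle}

Here $\OO$ is the double of a triangle~$\Delta$ with angles $\pi/p_1,\pi/p_2,\pi/p_3$, where the $p_i$ are the orders of the conic points.
Reflections in the sides of~$\Delta$ generate a tiling of~$\Hy$.
We choose below a left-handed $3$-gon~$P$ with one corner on each closed side of~$\Delta$.
We take $\mathcal P=\{P,P'\}$, where $P'$ is the right-handed mirror image of~$P$ in a side of~$\Delta$.
Then $\Gamma\mathcal P$ has one polygon in each tile, and the polygons of adjacent tiles share a corner.
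This gives (I).
The second half of~(B) holds because $P$ and $P'$ have the same corners in~$\OO$.

\subsubsection{Acute triangles}
Let $P$ be Fagnano's billiard trajectory of period three.\footnote{Take an inscribed triangle of least perimeter.
If it had a corner at a vertex~$a$ of~$\Delta$, with $z$ its corner on the opposite side, its perimeter would be at least $2|az|$.
This is the length of the broken line $z'az''$ joining the mirror images of~$z$ in the two sides through~$a$.
That line has angle less than~$\pi$ at~$a$, and a shortcut near~$a$ gives a shorter inscribed triangle.
So the corners are interior to the sides, where minimality is the law of reflection.}
By the law of reflection, the sides of the polygons continue straight from one tile to the next.
So the rotations at the corners cancel, and the rims of $P$ and~$P'$ add up to one closed orbit made of their six sides.

A lift~$\ell$ of this orbit runs along one side of the polygon in each tile that it meets, and these polygons are alternately left- and right-handed.
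The left-handed ones lie on the left of~$\ell$ and are not cut.
The right-handed ones have exactly one corner on the right.
The weight over six sides is $1+1+1=3$, whence~(G).

\subsubsection{Right-angled triangles}
Let $a$ be the vertex with the right angle, and $z$ the foot of the altitude from~$a$.
Take $P=(a,a,z)$, and let $P'=(a',a',z)$ be its mirror image in the hypotenuse.
The half-turns of the two rims at~$z$ cancel.
Those at $a$ and~$a'$ also cancel in~$M$, since they run once around the fiber of the conic point of order~$2$, in opposite directions.
What remains is the closed orbit that goes back and forth along~$[aa']$.

Over this period, the lift $\ell=(aa')$ passes through two copies of~$a$.
The only polygons that it cuts are the altitudes issued to its right from the copies of~$a$, one at each copy.
Each of them has two corners on~$\ell$ and one on the right.
Two consecutive ones are mirror images in a hypotenuse, so they have opposite hands.
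The weight is $2+1=3$, whence~(G).

\smallskip
In both cases Proposition~\ref{P:Count} applies with $d=3$.
The proof of Theorem~\ref{T:Main} is complete. \qed

\begin{remark}
A boundary circle of our section covers its orbit $|m|/k$ times, in the notation of Lemma~\ref{L:Criterion}.
This degree can exceed~$1$ when several curves of Section~\ref{S:Necklace} straighten to the same orbit.
For instance it is~$2$ for a torus with one conic point.
The definition of a Birkhoff section allows this, here as in~\cite{Orbifolds}.
The sections of~\cite{Orbifolds} are moreover reported to be embedded along their boundary, which is not part of Theorem~\ref{T:Main} and which we do not claim.
\end{remark}

\end{document}
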